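\documentclass[twocolumn,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\sel}{{\cal S}}

\begin{document}

\title{Analysis of the sharpness of speculative price peaks:\\
distribution-free frontiers and the role of speculators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roehner and Sornette proposed to classify speculative markets by the amplitude of their price peaks and by a sharpness exponent $\alpha$. We derive frontiers for this classification which hold for every distribution of returns and every number of observations, after the peaks have been selected for their size. The two original parameters can establish that peaks are flat, but not that they are sharp. Once the amplitude is measured in units of volatility, both become possible, and we obtain the optimal exponential rate of error on each side. In a market of collectors and speculators, we also prove that the exponent of large peaks increases with the ratio of collectors to speculators and lies between 1 and $5/3$.
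\end{abstract}

\maketitle

\section{Introduction}

When Hertzsprung and Russell arranged the stars by luminosity and spectral type, two parameters turned out to be enough to reveal distinct families. Their diagram had to be read with care, however. The stars that attract attention are the bright ones, and among them giants are far more common than they are in space. Astronomers had to understand how their catalogues were selected before they could count the members of each family.

The study of speculation has its own two-parameter diagram. In their analysis of postage stamp bubbles \cite{RS99}, Roehner and Sornette describe a price peak by its amplitude $A$ and by the exponent $\alpha$ of the profile
\be
p(t)=p(t_0)\exp\left[-\left|\frac{t-t_0}{\tau}\right|^{\alpha}\right]~. \label{profile}
\ee
A peak is called sharp if $\alpha<1$ and flat if $\alpha>1$. Wheat peaks are sharp, with $\alpha\approx0.63$ \cite{RS98}, while nearly all stamp peaks are flat. The classification is offered as tentative and carries no probability of error. The authors also leave open how $\alpha$ depends on the proportion of speculators.

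Here too the objects are selected, since a peak is studied because it is a maximum and because it is large. Later work approaches the problem from several sides.
\begin{itemize}
\item The amplitude has been related to the initial price \cite{Roehner00,Franses} and to the activity of short-term buyers \cite{DeFusco,Penasse}. The description of peaks has been extended to many housing markets \cite{Richmond}.
\item Filimonov and Sornette \cite{Filimonov} showed by simulation that selecting the extrema of a random walk creates apparent power laws in volatility and volume. Theirs is the work closest to our concern. It exhibits the bias without bounding it.
\item Tests for explosive prices \cite{PSY,HLZ} and multiscale tests of shape \cite{Dumbgen} control false alarms over a whole record. They do not control the error among those records which are kept because of a large peak. Conditioning on the selection is the known remedy, with explicit formulas for Gaussian noise \cite{Lee}.
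\item The relevant quantity will be the area under a walk constrained to stay positive. Its tail is known asymptotically for Brownian motion \cite{Janson} and for excursions with a given light-tailed step distribution \cite{Perfilev}. A stamp catalogue provides a handful of returns of unknown distribution.
\end{itemize}

In the present paper, we obtain the following results, which to our knowledge are new.
\begin{enumerate}
\item We find the random walk whose peaks are the flattest possible, in the sense of convex order. No such limit exists on the sharp side.
\item We bound the errors of the classification on both sides, at any amplitude, for any number of observations and without any assumption on moments. The underlying inequality is optimal on the flat side, and optimal up to a constant factor on the sharp side.
\item In a market where collectors react with arbitrary delays, we compute the exponent of large peaks in closed form. It increases with the ratio of collectors to speculators, which answers the question of Ref.~\cite{RS99} for this class of markets.
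\end{enumerate}

These results have limits. We analyze no new data. Our benchmark is a market in which the order of the returns is irrelevant, so that volatility clustering counts as a departure from it, just as herding does. The third result concerns a Gaussian model in the limit of large amplitude.

Section II defines the parameters of a peak and the way peaks are selected. Section III contains the results and their proofs. Section IV presents the classification that follows from them.

\section{The price peaks}

\subsection{Amplitude and sharpness}

A peak has a rising and a falling flank, which we treat separately. Moving away from the top along a flank of $n\geq2$ time steps, we put
\be
D_k=\ln\frac{p(t_0)}{p(t_0\pm k)}~,\qquad y_k=D_k-D_{k-1}~.
\ee
The amplitude is given by $h=\ln A=D_n>0$. We measure the shape by the area
\be
F=\frac{1}{n-1}\sum_{k=1}^{n-1}\frac{D_k}{h}~,
\ee
and we define $\alpha$ as the exponent of the profile having the same area:
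\be
F=\frac{1}{n-1}\sum_{k=1}^{n-1}\left(\frac kn\right)^{\alpha}~.
\ee
The right-hand side decreases from $\infty$ to $0$ as $\alpha$ runs over the real line, so the solution is unique (we set $\alpha=\infty$ if $F=0$). This returns the true exponent when (\ref{profile}) holds exactly. On noisy data it need not equal the least-squares value.

The index $s=2F-1$ is positive for $\alpha<1$ and negative for $\alpha>1$. For long flanks,
\be
F\to\frac{1}{1+\alpha}~,\qquad s\to\frac{1-\alpha}{1+\alpha}~.
\ee
We also need the volatility $V$ accumulated along the flank:
\be
V^2=\sum_{k=1}^n w_k^2~,\qquad w_k=y_k-h/n~.
\ee

\subsection{Selecting the peaks}

The price records of one or several items are cut into windows fixed in advance. We call the market \emph{featureless} if the joint law of all the log-returns is unchanged when those of any one window are permuted. Independent random walks are featureless, whatever their drifts and step distributions. The drift and the volatility may be random and may differ between windows.

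In each window, $t_0$ is the first date at which the highest price is reached. The flanks extend to the edges of the window, or over any length determined by $t_0$. A flank is then kept or discarded by \emph{any} rule which depends only on the dates and on the unordered steps of the flanks. One may for instance keep the amplitudes above 2, or only the largest amplitude among thousands of stamps.

Let us fix the dates, the unordered steps of each flank and the returns outside the flanks. The only remaining constraint on a flank is the event
\be
\sel=\{D_k\geq0\ \hbox{for}\ k=1,\dots,n\}~,
\ee
with strict inequalities on a rising flank. In a featureless market, the flanks are thus conditionally independent, and the order of the steps of each is uniform among the orders satisfying $\sel$.

We write $\E$ for the average over all $n!$ orders and $\E_\sel$, $\Prob_\sel$ for averages and probabilities given $\sel$. Our bounds do not depend on the values of the steps. They therefore survive averaging over these values, however rare the retained peaks may be.

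\subsection{Effect of the selection}

Two known facts will be used.

The first is Theorem 1 of Johnson, Leader and Long \cite{JLL}: two sets of permutations, each stable under the exchanges which put an inverted pair in order, are positively correlated under the uniform law. Exchanging two steps so that the larger comes first can only raise the $D_k$. Applying the theorem to $\sel$ and to the level sets of a function $\Phi$, we get
\be
\E_\sel\,\Phi\leq\E\,\Phi \label{assoc}
\ee
whenever $\Phi$ is non-increasing in each $D_k$. In particular $\E_\sel D_k\geq kh/n$, so that selection always favors sharp peaks.

The second is the cycle lemma \cite{Spitzer}. Since $h>0$, the cyclic shift of the steps which starts at the last minimum of the path has all its partial sums positive. Hence
\be
\Prob(\sel)\geq1/n~. \label{cycle}
\ee

\section{Sharp peaks and flat peaks}

We take up four questions in turn.
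\begin{enumerate}
\item What can be concluded from $A$ and $\alpha$ alone?
\item What is gained by knowing the volatility?
\item What changes if a flank is made to end at a trough?
\item How does $\alpha$ depend on the proportion of speculators?
\end{enumerate}
The first three refer to a featureless market.

\subsection{Amplitude and exponent alone}

\subsubsection{The flattest random walk}

\emph{For every non-increasing convex function $\varphi$ and at every amplitude,}
\be
\E_\sel\,\varphi(F)\leq\frac1n\sum_{j=0}^{n-1}\varphi\left(\frac{j}{n-1}\right)~, \label{R1}
\ee
\emph{and the right-hand side cannot be lowered.}

To prove this, let $c(u)=\min(1,\max(0,u))$, and let $G$ be the mean of $c(D_k/h)$ over $k=1,\dots,n-1$. On $\sel$ we have $F\geq G$, and $G$ is non-decreasing in each $D_k$. By (\ref{assoc}),
\be
\E_\sel\,\varphi(F)\leq\E_\sel\,\varphi(G)\leq\E\,\varphi(G)~.
\ee
Now fix an order of the steps and extend the path by $D_{k+n}=D_k+h$. For the cyclic shift starting at $u\in\{0,\dots,n-1\}$, the value of $(n-1)G$ is
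\be
R_u=\sum_{k=1}^{n-1}c\left(\frac{D_{u+k}-D_u}{h}\right)~.
\ee
A pair $u<v$ contributes $c(d)$ to $R_u$ and $c(1-d)$ to $R_v$, where $d=(D_v-D_u)/h$. These two terms add up to 1. The $R_u$ are thus the scores of a tournament in which each pair of players shares one point.

We can then use the argument of Landau and Moon \cite{Moon}. Any $m$ players collect at least the $m(m-1)/2$ points of their mutual games, with equality for $m=n$. The scores are therefore majorized by $(0,1,\dots,n-1)$, and Karamata's inequality gives
\be
\sum_{u=0}^{n-1}\varphi\left(\frac{R_u}{n-1}\right)\leq\sum_{j=0}^{n-1}\varphi\left(\frac{j}{n-1}\right)~.
\ee
Each shift of a uniform order is uniform, so averaging yields (\ref{R1}).

Finally, take all the steps positive and let all but one tend to zero at fixed $h$. Every order satisfies $\sel$, and $F$ becomes uniform on the $n$ values $j/(n-1)$. Equality is thus approached by a price which makes its whole move in one jump. Inequality (\ref{R1}) is a counterpart, for selected peaks, of Sparre Andersen's uniform law for the time spent by a walk above its chord \cite{Sparre}.

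For a market in which $K$ flanks of at least $n$ steps have been retained, the mean index $\bar s$ obeys, for $\delta>0$,
\be
\Prob_\sel(\bar s\leq-\delta)\leq\exp\left[-\frac32\,\frac{n-1}{n+1}\,K\delta^2\right]~. \label{market}
\ee
Indeed, for $j$ uniform on $\{0,\dots,n-1\}$, the mean of $e^{\theta[j-(n-1)/2]}$ is
\[
\frac{\sinh(n\theta/2)}{n\sinh(\theta/2)}=\prod_{r\geq1}\frac{1+n^2u_r}{1+u_r}\leq e^{(n^2-1)\theta^2/24}~,
\]
where $u_r=(\theta/2\pi r)^2$ and each factor is at most $e^{(n^2-1)u_r}$. By (\ref{R1}), $\E_\sel e^{-\theta s}\leq\exp[\theta^2(n+1)/(6(n-1))]$ for $\theta>0$. Multiplying over the flanks and optimizing Markov's inequality in $\theta$ gives (\ref{market}).

As an illustration, $n=5$ and $\alpha=2$ correspond to $s=-0.4$. A sample of nineteen five-year flanks with this mean index rules out every featureless market at the $5\%$ level.

\subsubsection{Absence of a sharpest random walk}

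\emph{For any $A$, $n$ and $\alpha_0$, there is a Gaussian random walk whose flanks of amplitude $A$ and length $n$ have $\alpha<\alpha_0$ with probability as close to 1 as we wish.}

Take Gaussian steps of variance $\sigma^2$, conditioned on their sum being $h$. Then $F$ is Gaussian with mean $1/2$ and standard deviation proportional to $\sigma/h$. Since $F\geq0$ on $\sel$, inequality (\ref{cycle}) gives, for every $f$,
\be
\Prob_\sel(F\leq f)\leq n\,\Prob(0\leq F\leq f)~,
\ee
which tends to zero as $\sigma\to\infty$. When only the top is selected, no frontier in the $(A,\alpha)$ plane can therefore separate sharp peaks from random walks.

\subsection{Impact of the volatility}

This suggests measuring the amplitude in units of $V$. We introduce
\be
z=\sqrt3\;\frac{n-1}{n+1}\;s\;\frac{\ln A}{V}~, \label{z}
\ee
with $z=0$ if $V=0$. \emph{For all $n$, all values of the steps and all $x>0$,}
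\begin{align}
\E_\sel\,e^{-xz}&\leq e^{x^2/2}~, \label{flat}\\
\E_\sel\,e^{xz}&\leq C(x)\,e^{x^2/2}~, \label{sharp}
\end{align}
\emph{where $C(x)=\min\{n,\,15(1+8x^2)\}$.} By Markov's inequality, the mean $\bar z$ over $K\geq1$ retained flanks of at most $n$ steps then satisfies
\begin{align}
\Prob_\sel(\bar z\leq-x)&\leq e^{-Kx^2/2}~, \label{flattail}\\
\Prob_\sel(\bar z\geq x)&\leq\left[C(x)\,e^{-x^2/2}\right]^K~. \label{sharptail}
\end{align}

For the proof, we rescale the steps so that $V=1$. Then $z=\sqrt{12}\,Q$, with
\be
Q=\frac{1}{n+1}\sum_{k=1}^{n-1}\left(D_k-\frac{kh}{n}\right)~,
\ee
and we put $\theta=\sqrt{12}\,x$. We give the steps fixed labels $i$ and attach to them independent uniform points $\xi_i$ on a circle of unit length. With $\{\cdot\}$ the fractional part, let
\be
Z(t)=\sum_i w_i\left(\tfrac12-\{\xi_i-t\}\right)~,\quad W=\sup_t Z(t)~.
\ee
The process $Z$ is stationary. From $\sinh u/u\leq e^{u^2/6}$, we have for all real $\beta$
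\be
\E\,e^{\beta Z(t)}\leq e^{\beta^2/24}~. \label{subg}
\ee

\subsubsection{The flat side}

Following H\'ajek \cite{Hajek}, we generate the uniform order from the ranks $\pi_i$ of the $\xi_i$ in $[0,1)$. Given the ranks, $\xi_i$ has mean $\pi_i/(n+1)$. As $\sum w_i=0$,
\[
Q=\sum_i w_i\left(\frac12-\frac{\pi_i}{n+1}\right)=\E[Z(0)\,|\,\pi]~.
\]
Jensen's inequality and (\ref{subg}) give $\E\,e^{\pm\theta Q}\leq e^{x^2/2}$. With (\ref{assoc}), this proves (\ref{flat}). With (\ref{cycle}), it proves (\ref{sharp}) for $C=n$.

\subsubsection{The sharp side}

A factor independent of $n$ requires two further steps. The first removes the selection:
\be
\E_\sel\,e^{\theta Q}\leq\E\,e^{\theta W}~. \label{compare}
\ee

We may assume that distinct non-empty sets of steps have distinct, non-zero means. A small generic perturbation achieves this without changing which orders satisfy $\sel$, provided it is positive when the inequalities in $\sel$ are weak and negative when they are strict. Both sides of (\ref{compare}) are continuous under such a perturbation.

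Cut the path at the vertices of its greatest convex minorant. This divides the steps into blocks, each of which inherits a cyclic order. The construction is a bijection between the orders of the steps and their partitions into cyclically ordered blocks \cite{Spitzer,Abramson}. To invert it, one takes the unique rotation of each block which stays above its own chord, and one arranges the blocks by increasing mean.

The event $\sel$ holds if and only if every block has a positive sum. It thus depends on the partition alone. Given a partition satisfying $\sel$, the cyclic orders are still independent and uniform, and we may read them from the points $\xi_i$ on the circle.

Consider a block $J$ of $m_J$ steps, numbered $(1),\dots,(m_J)$ in its distinguished rotation. The heights of the path above the chord of the block add up to $m_JH_J\geq0$, where
\be
H_J=\sum_{l=1}^{m_J}w_{(l)}\left(\frac12-\frac{l-1/2}{m_J}\right)~.
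\ee
The minorant lies below the chord of the whole flank, whence
\be
Q\leq\sum_J\frac{m_J}{n}\,H_J~. \label{blocks}
\ee
The points of $J$ divide the circle into $m_J$ arcs. Let $t_J$ be the middle of the arc which ends at $\xi_{(1)}$. Given the cyclic order $O_J$ of the block, each arc has mean length $1/m_J$, so that $\{\xi_{(l)}-t_J\}$ has mean $(l-1/2)/m_J$. The points outside $J$ are independent of $t_J$ and $O_J$, and contribute zero on average to $Z(t_J)$. Therefore
\be
H_J=\E[Z(t_J)\,|\,O_J]\leq\E[W\,|\,O_J]~.
\ee
Jensen's inequality gives $\E\,e^{\theta H_J}\leq\E\,e^{\theta W}$. The weights in (\ref{blocks}) add up to 1, and (\ref{compare}) follows by convexity.

The second step is to bound $W$. Divide the circle into $M\geq2$ arcs of length $\epsilon=1/M$, and put $\eta=\epsilon/(1-\epsilon)\leq1$. Between jumps, we have $Z(t)=Z(0)-B(t)$, with $B(t)=\sum_iw_i{\bf1}(\xi_i\leq t)$. By stationarity,
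\be
\E\,e^{\theta W}\leq M\,\E\Big[e^{\theta Z(0)}\sup_{t\leq\epsilon}e^{-\theta B(t)}\Big]~. \label{arcs}
\ee
Under the law reweighted by $e^{\theta Z(0)}$, the $\xi_i$ are independent, with densities proportional to $e^{-\beta_it}$, where $\beta_i=\theta w_i$. The hazard rate of $\xi_i$ is $\chi(\beta_i(1-t))/(1-t)$, with $\chi(\gamma)=\gamma/(1-e^{-\gamma})$. The function $\chi$ is increasing, with $\chi(0)=1$ and $\chi(\gamma)-\chi(-\gamma)=\gamma$. Hence $|\chi(\gamma)-1|\leq|\gamma|$. The process
\[
-\frac{\theta B(t)}{1-t}=\sum_i\beta_i\,\frac{{\bf1}(\xi_i>t)}{1-t}
\]
then has, for $t\leq\epsilon$, the drift
\[
\sum_i\beta_i{\bf1}(\xi_i>t)\,\frac{1-\chi(\beta_i(1-t))}{(1-t)^2}\geq-\frac{\theta^2}{1-\epsilon}~.
\]
It follows that
\be
X(t)=-\frac{\theta B(t)}{1-t}+\frac{\theta^2t}{1-\epsilon}
\ee
is a bounded submartingale on $[0,\epsilon]$ under the reweighted law. Since $X(0)=0$, we have $\sup(-\theta B)\leq\sup X$.

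Doob's $L^r$ inequality applied to $e^{X/r}$, with $r\to\infty$, shows that the mean of $\sup e^X$ is at most $e$ times that of $e^{X(\epsilon)}$. Returning to the original law, (\ref{arcs}) becomes
\be
\E\,e^{\theta W}\leq eM\,e^{\theta^2\eta}\;\E\,e^{\theta[Z(\epsilon)-\eta B(\epsilon)]}~.
\ee
Hoeffding's lemma \cite{Hoeffding} gives $\E\,e^{\beta B(\epsilon)}\leq e^{\beta^2/8}$. Combining this with (\ref{subg}) by H\"older's inequality, we bound the last average by
\[
\exp\left[\frac{\theta^2}{2}\left(\frac{1}{\sqrt{12}}+\frac\eta2\right)^2\right]\leq\exp\left[\frac{\theta^2}{24}+0.27\,\theta^2\eta\right]~.
\]
We choose $1/\eta=M-1=\lceil1.27\,\theta^2\rceil$ and obtain
\be
\E\,e^{\theta W}\leq e^2(2+1.27\,\theta^2)\,e^{\theta^2/24}~.
\ee
For $\theta^2=12x^2$, the prefactor is less than $15(1+8x^2)$. This completes the proof of (\ref{sharp}).

\subsubsection{Optimality}

Both bounds can be tested on Gaussian steps of given sum $h$.
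\begin{itemize}
\item If $h/\sigma\to\infty$, the event $\sel$ becomes certain. Letting then $n\to\infty$, $z$ becomes a standard Gaussian variable. By Fatou's lemma, (\ref{flat}) cannot be improved uniformly in $n$, for any $x$.
\item If $h/\sigma\to0$, the selected path becomes a Gaussian bridge shifted to start at its minimum. Letting $n\to\infty$, $Q$ tends in law to the mean minus the minimum of a Brownian bridge, that is, to the area of a Brownian excursion \cite{Vervaat}. The density of this area at large $u$ is equivalent to $72\sqrt{6/\pi}\,u^2e^{-6u^2}$ \cite{Janson}. By Laplace's method, the mean of $e^{xz}$ under the limit law is equivalent to $6x^2e^{x^2/2}$. A factor of order $x^2$ in (\ref{sharp}) is thus unavoidable, and ours is asymptotically within a factor 20 of the best possible.
\end{itemize}
The excursion area has mean $\sqrt{\pi/8}$ \cite{Louchard}, so in the second limit $z$ has mean $\sqrt{3\pi/2}\approx2.17$. Selection alone can therefore produce a sharpness which an ordinary test would report as two standard deviations.

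\subsubsection{Short flanks}

Up to its sign, $z$ is $\sqrt{n(n-1)/(n+1)}$ times the correlation coefficient between $y_k$ and $k$. It cannot be large when only a few yearly prices are available. One should then count the fraction of the $n!$ orders whose area does not exceed the observed one. This fraction is non-decreasing in $F$. By (\ref{assoc}), it remains a valid significance level for flatness after selection. For instance, a rise whose four successive returns strictly decrease has probability at most $1/24$, whatever its amplitude.

\subsection{From trough to peak}

Suppose now that each flank ends at the lowest price between $t_0$ and the edge of the window (at the latest such date, in case of a tie). The constraint becomes $0\leq D_k\leq h$, with strict inequalities inside a rising flank.

If all the steps are positive, every order is allowed and the previous bounds hold with $C=1$. In general, our proofs no longer apply, but an exact symmetry takes their place. Reversing the steps of one flank changes $D_k$ into $h-D_{n-k}$. This preserves the constraint and changes $s$ into $-s$. \emph{Given their absolute values, the non-zero indices $s_i$ of the retained flanks thus have independent and equiprobable signs.} Hoeffding's inequality \cite{Hoeffding} gives
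\be
\Prob\bigg(\pm\sum_is_i>x\Big(\sum_is_i^2\Big)^{1/2}\bigg)\leq e^{-x^2/2}~. \label{signs}
\ee
With this rule, the two selection effects cancel on average, and $K$ flanks are all sharp with probability at most $2^{-K}$. Selection of this kind cannot produce the systematic pattern of sharp peaks and flat troughs reported in Ref.~\cite{RS98}.

\subsection{Collectors versus speculators}

\subsubsection{The exponent of large peaks}

For the fourth question, we need a market with memory. Speculators follow the current opinion $v(t)$ on the logarithm of the price, which we take to be a Brownian motion of volatility $\sigma$. Collectors (or residents, in a housing market) catch up with it gradually, as in models of staggered prices and of appraisal smoothing \cite{Calvo}. They form any finite number of groups, with shares $\nu_j>0$ adding up to 1 and reaction rates $\lambda_j>0$. With $q$ collectors per speculator, the quoted price is the average valuation:
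\begin{align}
\ln p(t)&=\frac{v(t)+q\int_0^\infty k(u)\,v(t-u)\,du}{1+q}~, \label{model}\\
k(u)&=\sum_j\nu_j\lambda_je^{-\lambda_ju}~. \nonumber
\end{align}

We consider a peak at $t_0=0$ whose two flanks have duration $T$ and amplitude $e^h$. Each is observed over $n$ equal steps, and $p(0)$ is the highest observed price. Let
\be
N(\ell)=(\ell-2)e^{2\ell}+4e^{\ell}-\ell-2~,
\ee
and, with $\ell_j=\lambda_jT$,
\begin{align}
a_j&=\frac{e^{-2\ell_j}N'(\ell_j)}{2\ell_j}~, & b_j&=\frac{e^{-2\ell_j}N(\ell_j)}{2\ell_j^2}~, \nonumber\\
\kappa_j&=\sum_l\frac{\nu_l\lambda_l}{\lambda_j+\lambda_l}~, & \omega_j&=2\nu_j(q+q^2\kappa_j)~.
\end{align}
\emph{When $h/\sigma\to\infty$ and then $n\to\infty$, the exponent of each flank converges in probability to the solution of}
\be
\frac{\alpha-1}{\alpha+1}=\frac{\sum_j\omega_jb_j}{1+\sum_j\omega_ja_j}~. \label{law}
\ee
\emph{Whatever the shares and the reaction rates, this exponent increases strictly with $q$, and for $q>0$}
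\be
1<\alpha<5/3~. \label{range}
\ee
\emph{Both bounds are the best possible.}

We use the classical idea that a large Gaussian fluctuation follows its conditional mean \cite{Lindgren}, which was applied to endogenous shocks in Ref.~\cite{Helmstetter}. Up to a constant factor, the covariance of $d\ln p/dt$ at lag $u$ is
\begin{align}
\rho(u)&=\delta(u)+q\,k(|u|)+q^2\!\int_0^\infty\! k(r)k(r+|u|)\,dr \nonumber\\
&=\delta(u)+\sum_j\omega_j\frac{\lambda_j}{2}e^{-\lambda_j|u|}~.
\end{align}
Put $D(t)=\ln[p(0)/p(t)]$. The sum and the difference of $D(T)$ and $D(-T)$ are independent, and are conditioned to equal $2h$ and $0$. The covariance of $D(t)$ with the sum is $\int_0^{|t|}g$, where
\begin{align}
g(t)&=\int_0^T[\rho(t-u)-\rho(t+u)]\,du \nonumber\\
&=1+\sum_j\omega_j\,g_j(t/T)~,\\
g_j(u)&=1-e^{-\ell_ju}-e^{-\ell_j}\sinh(\ell_ju)~. \nonumber
\end{align}
Each $g_j$ is non-negative on $[0,1]$, because it is the integral of a non-negative function.

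Given the two amplitudes, $D(t)$ is therefore equal to $h\int_0^{|t|}g\big/\int_0^Tg$ plus a Gaussian residual whose law does not depend on $h$. The first term is positive for $t\neq0$. As $h/\sigma\to\infty$, the condition that $p(0)$ be the highest observed price holds with probability tending to 1, and the residual becomes negligible. Letting $n\to\infty$, we get
\be
-s=\frac{\int_0^1(2u-1)\,g(uT)\,du}{\int_0^1g(uT)\,du}~.
\ee
Direct integration gives $\int_0^1g_j\,du=a_j$ and $\int_0^1(2u-1)g_j\,du=b_j$, which proves (\ref{law}).

\subsubsection{Range and monotonicity}

The Taylor series of $N$ starts at the fourth order and has positive coefficients:
\be
N(\ell)=\sum_{r\geq4}\left[(r-4)2^{r-1}+4\right]\frac{\ell^r}{r!}~.
\ee
The ratio $a_j/b_j=\ell_jN'(\ell_j)/N(\ell_j)$ is the mean of $r$ weighted by the terms of this series. Its derivative with respect to $\ln\ell_j$ is the corresponding variance, so it increases from 4 to infinity. Thus $\psi_j=b_j/a_j$ decreases with $\lambda_j$ and lies between $0$ and $1/4$.

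The right-hand side of (\ref{law}) is then also between $0$ and $1/4$, which is (\ref{range}). The lower bound is approached as $q\to0$. The upper bound is approached with a single group, by letting $q\to\infty$ and then $\lambda T\to0$.

To study the dependence on $q$, write the right-hand side of (\ref{law}) as $(qb+q^2\tilde b)/(1+qa+q^2\tilde a)$. Here $a=2\sum\nu_ja_j$ and $\tilde a=2\sum\nu_j\kappa_ja_j$, and likewise for $b$ and $\tilde b$. Its derivative has the sign of
\be
b+2q\tilde b+q^2(a\tilde b-\tilde ab)~.
\ee
The first two terms are positive, and
\be
a\tilde b-\tilde ab=2\sum_{j,l}\nu_j\nu_la_ja_l(\kappa_j-\kappa_l)(\psi_j-\psi_l)
\ee
is non-negative because $\kappa_j$ and $\psi_j$ both decrease with $\lambda_j$. Hence $\alpha$ increases strictly with $q$.

For a single group, $\omega=(1+q)^2-1$. As an illustration, take the share of $20\%$ of speculators quoted for Paris real estate in Ref.~\cite{RS99}, so that $q=4$, and assume $\lambda T=1$. Then $a_1\approx0.168$, $b_1\approx0.0328$ and $\alpha\approx1.37$.

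\section{Conclusion}

The line $\alpha=1$ of Ref.~\cite{RS99} can now be replaced by two frontiers. For a flank selected as in Section II, and an error of at most $5\%$ on each side, (\ref{flattail}) and (\ref{sharptail}) define three classes.
\begin{itemize}
\item The flank is \emph{flat} if $z\leq-2.45$.
\item It is \emph{sharp} if $z\geq\min\{\sqrt{2\ln(20n)},\,4.7\}$.
\item Otherwise, these bounds leave it \emph{undetermined}.
\end{itemize}
For long flanks, with $\Lambda=(\ln A)/V$, the frontiers are the hyperbolas
\be
\alpha_{\rm flat}=\frac{\Lambda+1.42}{\Lambda-1.42}~,\qquad\alpha_{\rm sharp}=\frac{\Lambda-2.72}{\Lambda+2.72}~,
\ee
the first being defined for $\Lambda>1.42$. A tenfold rise with $V=0.3$ is flat if $\alpha\geq1.46$ and sharp if $\alpha\leq0.47$. Both frontiers tend to 1 as $\Lambda\to\infty$, so the original classification is the noiseless limit of the present one. A whole market is classified by pooling its flanks through (\ref{market}), (\ref{flattail}), (\ref{sharptail}) or (\ref{signs}).

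The flat class has a further division. For large symmetric peaks, slow collectors are enough to produce any exponent between 1 and $5/3$, and the exponent falls toward 1 as speculators take over. No choice of delays in (\ref{model}) gives a limiting exponent below 1 or above $5/3$. Relation (\ref{law}) provides a curve against which the comparison between Paris districts proposed in Ref.~\cite{RS99} could be carried out.

Two questions remain open. One is the best constant in (\ref{sharp}), for which the Brownian excursion is the natural candidate. The other is whether similar frontiers exist when the volatility itself rises as the top approaches.

\end{document}
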